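\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Pf}{Pfaff}
\DeclareMathOperator{\tr}{tr}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On the decomposition of Global Conformal Invariants
without covariant derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Alexakis: a Riemannian
scalar of weight $-n$ which is a polynomial in the curvature tensor, and
whose integral is conformally invariant, is the sum of a polynomial in the
Weyl tensor and a multiple of the Pfaffian.

We record the dependence of the scalar on the Schouten tensor in one
polynomial in $n-1$ vectors. Plane waves on a flat torus show that this
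polynomial vanishes when the vectors are linearly dependent, and the
Gram--Schmidt process then determines it up to a constant.
\end{abstract}

\section{Introduction}

Let us first describe the problem. Fix an even dimension $n=2m$. A
{\it scalar Riemannian invariant} $P(g)$ is a linear combination of complete
contractions of the curvature tensor $R_{ijkl}$ and its covariant
derivatives. It has {\it weight} $-n$ if $P(t^2g)=t^{-n}P(g)$ for constants
$t>0$. One asks which such invariants satisfy
\begin{equation}
\label{inv}
\int_{M}P(e^{2\phi}g)\,dV_{e^{2\phi}g}=\int_{M}P(g)\,dV_{g}
\end{equation}
for all closed orientable $(M^n,g)$ and all $\phi\in C^\infty(M)$. The
following answer was proposed in \cite{DS}.

\begin{conjecture}[Deser--Schwimmer]
An invariant of weight $-n$ that satisfies (\ref{inv}) is the sum of a
pointwise conformal invariant, the divergence of a natural vector field, and
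a constant multiple of the Pfaffian $\Pf(R)$ of the curvature.
\end{conjecture}

We are concerned with the case where no covariant derivatives occur, so that
$P(g)$ is a linear combination of contractions
\begin{equation}
\label{form}
contr(R_{i_1j_1k_1l_1}\otimes\dots\otimes R_{i_mj_mk_ml_m}).
\end{equation}
Here Alexakis \cite{A1,A2} obtained a sharper conclusion, which is the result
we reprove.

\begin{theorem}[Alexakis]
\label{main}
Let $P(g)$ be a linear combination of contractions (\ref{form}) that
satisfies (\ref{inv}). Then
$$P(g)=\mathcal{W}(g)+c\cdot\Pf(R),$$
where $c$ is a constant and $\mathcal{W}(g)$ is a linear combination of
complete contractions of $m$ copies of the Weyl tensor. In particular,
$\mathcal{W}(e^{2\phi}g)=e^{-n\phi}\mathcal{W}(g)$.
\end{theorem}

The original proof occupies two papers. The first derives a ``super
divergence formula'' by passing to higher dimensions and repeatedly
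integrating by parts. The second recovers $P(g)$ by nested inductions on the
types of factors in a contraction. Alexakis later proved the whole conjecture
\cite{A3}, and a cohomological treatment is given in \cite{BFL}. These general
statements allow a divergence, as well as conformal invariants that involve
derivatives of the curvature, so Theorem \ref{main} is not simply a special
case of them. Earlier, Gilkey \cite{G} had treated integrals that do not
depend on the metric at all, and Branson, Gilkey and Pohjanpelto \cite{BGP}
had treated locally conformally flat metrics.

The work closest to ours in method concerns the following result of \cite{L}.

\begin{theorem}[Lovelock]
\label{lovelock}
The natural symmetric divergence-free $2$-tensors that involve at most two
derivatives of the metric are spanned by
$$\delta^{a\,i_1\dots i_{2k}}_{b\,j_1\dots j_{2k}}\,
R^{j_1j_2}{}_{i_1i_2}\cdots R^{j_{2k-1}j_{2k}}{}_{i_{2k-1}i_{2k}},
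\qquad 0\le 2k<n.$$
\end{theorem}

Murcia \cite{M} recently used it to classify the curvature scalars that are
the conformal variation of an action. For such a scalar, the derivative
$T^{ab}$ with respect to the Schouten tensor satisfies $\nabla_aT^{ab}=0$.
The first variation of (\ref{inv}) gives only $\nabla_a\nabla_bT^{ab}=0$, so
Theorem \ref{lovelock} does not apply directly to our problem; for conformally
invariant actions, \cite{M} refers to earlier work, including \cite{A2}.

A.~Navarro and J.~Navarro \cite[Proposition 2.3]{NN} prove Theorem
\ref{lovelock} by evaluating on squares of vectors and applying the
Gram--Schmidt process. See also \cite[\S 4.8]{FNN}, where the polarized
Lovelock tensors are written as Gram determinants. Our Lemma \ref{alg} and
formula (\ref{qpf}) are variants of those arguments. Testing an integral
identity on plane waves is also a known device: it is standard in the theory
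of null Lagrangians \cite{BCO}, and \cite{DS} already works in momentum space
at leading order about the flat metric. The step that we believe to be new is
Lemma \ref{geo}, which shows that (\ref{inv}) alone supplies the hypothesis of
the Gram--Schmidt argument.

None of the results above is used in what follows. We need only linear
algebra, the coordinate formula for the curvature, and the basic properties of
the Weyl tensor. We make no claim about invariants with covariant derivatives,
such as the $Q$-curvature.

\section{Formulas and the plan of the proof.}

Let $\delta$ be the Euclidean metric on $\R^n$ and $e_1,\dots,e_n$ the
standard basis. Let $\K$ be the space of algebraic curvature tensors on
$\R^n$, that is, of $4$-tensors with
$$K_{ijkl}=-K_{jikl}=K_{klij},\qquad K_{ijkl}+K_{jkil}+K_{kijl}=0.$$
Two symmetric $2$-tensors $a,b$ have the Kulkarni--Nomizu product
$a\owedge b\in\K$:
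$$(a\owedge b)_{ijkl}=a_{ik}b_{jl}+a_{jl}b_{ik}-a_{il}b_{jk}-a_{jk}b_{il}.$$
For a vector $v$ we write $v^2=v\otimes v$. Then
\begin{equation}
\label{square}
(u^2\owedge v^2)_{ijkl}=(u_iv_j-u_jv_i)(u_kv_l-u_lv_k),
\end{equation}
and consequently
\begin{equation}
\label{shear}
(u+v)^2\owedge v^2=u^2\owedge v^2 .
\end{equation}
Each $K\in\K$ splits as
\begin{equation}
\label{weyl}
K=W+S\owedge\delta,
\end{equation}
where the Weyl part $W$ is trace-free and $S$ is the Schouten tensor. (If
$n=2$, we take $W=0$ and $S$ a multiple of $\delta$.) Our sign convention is
that $R_{1212}>0$ on the round sphere.

In an orthonormal frame we have $P(g)=F(R)$, where $F$ is an $O(n)$-invariant
homogeneous polynomial of degree $m$ on $\K$. We use the same letter for the
symmetric $m$-linear form with $F(K,\dots,K)=F(K)$. The whole proof is a study
of the following function of $n-1$ vectors:
\begin{equation}
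\label{q}
q_F(v_1,\dots,v_{n-1})=F\big(v_1^2\owedge v_2^2,\ \dots,\
v_{n-3}^2\owedge v_{n-2}^2,\ v_{n-1}^2\owedge\delta\big).
\end{equation}
It is $O(n)$-invariant, and it is a quadratic form in each $v_j$.

Let us compute it for the Pfaffian. Since the normalization only affects $c$,
we take
$$\Pf(K)=2^{-n}\,\varepsilon^{i_1\dots i_n}\varepsilon^{j_1\dots j_n}
K_{i_1i_2j_1j_2}\cdots K_{i_{n-1}i_nj_{n-1}j_n}.$$
By (\ref{square}),
$\Pf(v_1^2\owedge v_2^2,\dots,v_{n-1}^2\owedge v_n^2)=\det(v_1,\dots,v_n)^2$.
As $\delta=\sum_a e_a^2$, this gives
\begin{equation}
\label{qpf}
q_{\Pf}(v_1,\dots,v_{n-1})=\sum_{a=1}^n\det(v_1,\dots,v_{n-1},e_a)^2 .
\end{equation}

We will prove Theorem \ref{main} in the following explicit form.

\begin{theorem}
\label{explicit}
Assume that $P(g)=F(R)$ satisfies (\ref{inv}) on the $n$-torus, and let
$c=q_F(e_1,\dots,e_{n-1})$. Then for every $K\in\K$, with Weyl part $W$,
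\begin{equation}
\label{answer}
F(K)-c\cdot\Pf(K)=F(W)-c\cdot\Pf(W).
\end{equation}
\end{theorem}

Theorem \ref{main} follows by taking $\mathcal{W}(g)$ to be the right hand
side of (\ref{answer}). Indeed, passing from $g$ to $e^{2\phi}g$ multiplies
the orthonormal components of the Weyl tensor by $e^{-2\phi}$, and hence
multiplies $\mathcal{W}(g)$ by $e^{-n\phi}$.

Theorem \ref{explicit} rests on two Lemmas, which are proved in Sections
\ref{secalg} and \ref{secgeo}.

\begin{lemma}
\label{alg}
Let $q$ be an $O(n)$-invariant function of $n-1$ vectors in $\R^n$ which is a
quadratic form in each of them. If $q$ vanishes on all linearly dependent
tuples and on $(e_1,\dots,e_{n-1})$, then $q=0$.
\end{lemma}

\begin{lemma}
\label{geo}
If $P(g)=F(R)$ satisfies (\ref{inv}) on the $n$-torus, then $q_F$ vanishes on
all linearly dependent tuples.
\end{lemma}

{\it Proof of Theorem \ref{explicit}:} Put $E=F-c\cdot\Pf$. By (\ref{qpf}),
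$q_{\Pf}$ vanishes on dependent tuples and equals $1$ on
$(e_1,\dots,e_{n-1})$. By Lemma \ref{geo} and the choice of $c$, the function
$q_E=q_F-c\,q_{\Pf}$ therefore satisfies the hypotheses of Lemma \ref{alg}.
Hence $q_E=0$.

The tensors $v^2$ span the symmetric $2$-tensors, and the tensors
$u^2\owedge v^2$ span $\K$ (Lemma \ref{span} below). By multilinearity,
$$E(K_1,\dots,K_{m-1},S\owedge\delta)=0$$
for all $K_r\in\K$ and all symmetric $S$. Now insert (\ref{weyl}) into
$E(K,\dots,K)$ and expand. Every term that contains $S\owedge\delta$ is zero,
so $E(K)=E(W)$. $\Box$

\medskip

In \cite[Theorem 4]{A2} the result is also given as a uniqueness statement.
That version can be read off from (\ref{answer}).

\begin{corollary}
Let $P(g)$ satisfy (\ref{inv}) and be a linear combination of complete
contractions of $m$ factors $W_{ijkl}$ or $S_{ij}$, each with at least one
factor $S_{ij}$. If $\lambda$ is the coefficient of $(\tr S)^m$, then
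$P(g)=\frac{\lambda}{m!}[\Pf(R)-\Pf(W)]$. Thus $\lambda$ determines $P(g)$.
\end{corollary}

{\it Proof:} Here $F(W)=0$, so $F(K)=c\,[\Pf(K)-\Pf(W)]$. In particular,
$$F(S\owedge\delta)=c\cdot\Pf(S\owedge\delta)
=c\cdot m!\sum_{\sigma}\operatorname{sgn}(\sigma)\,
S_{i_1i_{\sigma(1)}}\cdots S_{i_mi_{\sigma(m)}},$$
where $\sigma$ runs over the permutations of $\{1,\dots,m\}$. Both sides are
polynomials in the traces of the first $m$ powers of $S$, and these traces are
algebraically independent because $m\le n$. Comparing the coefficients of
$(\tr S)^m$ gives $\lambda=c\cdot m!$. $\Box$

\subsection{A standard Lemma.}

The spanning property used above restates the textbook fact that sectional
curvature determines the curvature tensor.

\begin{lemma}
\label{span}
The tensors $u^2\owedge v^2$, with $u,v\in\R^n$, span $\K$.
\end{lemma}

{\it Proof:} Let $K\in\K$ be orthogonal to all of them. By (\ref{square}),
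$K(u,v,u,v)=0$ for all $u,v$. Polarizing in $u$ gives $K(u,v,w,v)=0$, so $K$
is skew in its second and fourth arguments. It is also skew in the first two
and in the last two, hence totally skew. The Bianchi identity now reads
$3K=0$. $\Box$

\section{The algebraic step: Proof of Lemma \ref{alg}.}
\label{secalg}

Fix all the arguments of $q$ but one, and let $U$ be the span of the fixed
vectors. In the remaining argument $q$ is a quadratic form; let $B$ be the
associated symmetric bilinear form.

Since $q$ vanishes on dependent tuples, $B(u,u)=0$ for $u\in U$, and so
$B(U,U)=0$. The orthogonal map which is $+1$ on $U$ and $-1$ on $U^\perp$ does
not move the fixed vectors. It therefore preserves $B$, which forces
$B(U,U^\perp)=0$. Hence $U$ lies in the kernel of $B$. In other words, $q$ does
not change when we add to one argument a linear combination of the others.

By operations of this kind, the Gram--Schmidt process turns any independent
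tuple $(v_1,\dots,v_{n-1})$ into an orthogonal tuple $(w_1,\dots,w_{n-1})$.
Some element of $O(n)$ sends each $w_j$ to $|w_j|e_j$, so
$$q(v_1,\dots,v_{n-1})=|w_1|^2\cdots|w_{n-1}|^2\,q(e_1,\dots,e_{n-1})=0.$$
On dependent tuples $q$ vanishes by hypothesis. $\Box$

\section{The geometric step: Proof of Lemma \ref{geo}.}
\label{secgeo}

{\it The leading term at the flat metric.} Let $T^n=\R^n/(2\pi\mathbb{Z})^n$,
and let $g_t=\delta+th+O(t^2)$ be a smooth family of metrics on $T^n$. The
coordinate formula for the curvature gives $R(g_t)=t\,Lh+O(t^2)$, where
$$(Lh)_{ijkl}=-\tfrac12\big(\partial_i\partial_kh_{jl}
+\partial_j\partial_lh_{ik}-\partial_i\partial_lh_{jk}
-\partial_j\partial_kh_{il}\big).$$
Each contraction (\ref{form}) has exactly $m$ curvature factors, while the
inverse metric and the volume form are Euclidean up to $O(t)$. Therefore
$$\int_{T^n}P(g_t)\,dV_{g_t}=t^m\int_{T^n}F(Lh)\,dx+O(t^{m+1}).$$
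We apply this to the conformally related families $\delta+th$ and
$e^{t\phi}(\delta+th)$, where $h$ is any smooth symmetric $2$-tensor and
$\phi$ is any smooth function on $T^n$. By (\ref{inv}),
$$\int_{T^n}F\big(Lh+L(\phi\delta)\big)\,dx=\int_{T^n}F(Lh)\,dx .$$
Replace $h$ by $s_1h_1+\dots+s_{m-1}h_{m-1}$ and $\phi$ by $s_m\phi$. The right
hand side does not involve $s_m$, so the coefficient of $s_1\cdots s_m$ yields
\begin{equation}
\label{multi}
\int_{T^n}F\big(Lh_1,\dots,Lh_{m-1},L(\phi\delta)\big)\,dx=0 .
\end{equation}
This identity is linear in each of $h_1,\dots,h_{m-1},\phi$. It thus remains
true when they are complex-valued, with $F$ extended complex-multilinearly.

\medskip

{\it Integer vectors with sum zero.} For $\xi\in\mathbb{Z}^n$ and a constant
symmetric tensor $b$ we have
$$L(e^{\mathrm{i}\xi\cdot x}\,b)
=\tfrac12\,e^{\mathrm{i}\xi\cdot x}\;\xi^2\owedge b .$$
Given $v_1,\dots,v_{n-1}\in\mathbb{Z}^n$ with $v_1+\dots+v_{n-1}=0$, choose
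$$h_r=e^{\mathrm{i}(v_{2r-1}+v_{2r})\cdot x}\,v_{2r}^2\quad(1\le r\le m-1),
\qquad \phi=e^{\mathrm{i}v_{n-1}\cdot x}.$$
Using (\ref{shear}), we find
$$Lh_r=\tfrac12\,e^{\mathrm{i}(v_{2r-1}+v_{2r})\cdot x}\;
v_{2r-1}^2\owedge v_{2r}^2,\qquad
L(\phi\delta)=\tfrac12\,e^{\mathrm{i}v_{n-1}\cdot x}\;
v_{n-1}^2\owedge\delta .$$
The product of the $m$ exponentials is $1$, so the integrand in (\ref{multi})
is the constant $2^{-m}q_F(v_1,\dots,v_{n-1})$. Hence
$q_F(v_1,\dots,v_{n-1})=0$.

\medskip

{\it Arbitrary dependent vectors.} Let $v_1,\dots,v_{n-1}\in\R^n$ satisfy
$\sum_ja_jv_j=0$, with $a_k=1$ for some $k$. Suppose first that all the $v_j$
are rational and all the $a_j$ are nonzero rationals. For a suitable integer
$N>0$, the vectors $Na_jv_j$ lie in $\mathbb{Z}^n$ and have sum zero. Thus
$$0=q_F(Na_1v_1,\dots,Na_{n-1}v_{n-1})
=q_F(v_1,\dots,v_{n-1})\prod_j(Na_j)^2 ,$$
and $q_F(v_1,\dots,v_{n-1})=0$. The general case is a limit of this one: for
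$j\ne k$, approximate $a_j$ by nonzero rationals $a_j'$ and $v_j$ by rational
vectors $v_j'$, and set $v_k'=-\sum_{j\ne k}a_j'v_j'$. Since $q_F$ is
continuous, Lemma \ref{geo} follows, and with it Theorem \ref{main}. $\Box$

\end{document}
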